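\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A universal uniform Banach group]{A universal uniform Banach group and the stable classification of uniform retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enflo's approach to Hilbert's fifth problem in infinite dimensions leads to the question of which groups can be uniformly homeomorphic to a Banach space. We show that $c_0$ carries a uniformly continuous group structure containing every Polish group with a bi-invariant metric as a closed subgroup. We also determine the amenable closed subgroups of such structures on Hilbert space.

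Both results come from a classification theorem. If $X$ is $\ell_2$ or $c_0$ and $M,M'$ are uniform retracts of $X$, then $M\times X$ and $M'\times X$ are uniformly homeomorphic if and only if they are coarsely equivalent.
\end{abstract}
\maketitle

\section*{Introduction}
A \emph{uniform Banach group} modelled on a Banach space $X$ is a second group structure on $X$, with unit $0$, whose operations are uniformly continuous for the norm. Enflo \cite{Enf} proposed these groups as a setting for Hilbert's fifth problem in infinite dimensions. He proved that, under additional quantitative hypotheses, a commutative one is the additive group of a Banach space. The subject is surveyed in Chapter 17 of \cite{BL}.

Whether such a group can be non-commutative was asked in \cite{BL} and \cite{PW}. Doucha \cite{Do1} proposed an example in which the norm metric is bi-invariant, and asked for an example modelled on Hilbert space. Unfortunately, the Mazur--Ulam theorem rules out this kind of invariance (Fact~\ref{MU}), so a different method is needed.

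Behind these questions lies a more general one. \emph{What does the uniform structure of a Banach space impose on a group?} One restriction is evident: the group must be SIN, that is, it must have a compatible bi-invariant metric. We prove that, as far as subgroups of separable groups are concerned, there is no other.

\begin{thm}\label{groups}
\
\begin{enumerate}
\item There is a uniform Banach group modelled on $c_0$ which contains every Polish SIN group as a closed subgroup. Thus the closed subgroups of separable uniform Banach groups are exactly the Polish SIN groups.
\item Every Polish group of finite type is a closed subgroup of a uniform Banach group modelled on $\ell_2$, which can be taken commutative if the given group is. Conversely, every amenable closed subgroup of a uniform Banach group modelled on $\ell_2$ is of finite type.
\end{enumerate}
\end{thm}

Following Popa \cite{Po}, a group is of \emph{finite type} if it is isomorphic to a closed subgroup of the unitary group, with the strong topology, of a finite von Neumann algebra with separable predual. All countable groups and all compact metrizable groups are of this kind.

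The groups in Theorem~\ref{groups} are recognized by means of the following result.

\begin{thm}\label{class}
Let $X$ be $\ell_2$ or $c_0$, and let $M,M'$ be uniform retracts of $X$. Then $M\times X$ and $M'\times X$ are uniformly homeomorphic if and only if they are coarsely equivalent.

Consequently, for a metric space $G$, the product $G\times X$ is uniformly homeomorphic to $X$ if and only if $G$ is uniformly homeomorphic to a uniform retract $M$ of $X$ such that $M\times X$ is coarsely equivalent to $X$. The last condition holds whenever $M$ is bounded.
\end{thm}

Applied to a SIN group $G$, this says exactly when $G\times X$ is a uniform Banach group modelled on $X$.

The closest earlier results are topological. Toru\'nczyk \cite{To} proved that complete separable absolute retracts are factors of $\ell_2$. Bessaga and Pe\l czy\'nski \cite{BP} embedded every Polish group in a group homeomorphic to $\ell_2$. The homeomorphisms obtained there come with no modulus of continuity. Note also that coarse equivalence does not imply uniform homeomorphism in general, even for separable Banach spaces \cite{Ka}.

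\section{Preliminaries}
All Banach spaces are real. We write $M\approx M'$ for uniformly homeomorphic spaces. A \emph{uniform retract} of a Banach space $E$ is the range of a uniformly continuous retraction of $E$, with the metric inherited from $E$.

A map is \emph{coarse} if for each $R$ there is $R'$ such that points at distance at most $R$ are sent to points at distance at most $R'$. A \emph{coarse equivalence} consists of coarse maps $f:M\to M'$ and $g:M'\to M$ such that $gf$ and $fg$ are at bounded distance from the identity maps.

A coarse or uniformly continuous map $f$ on a Banach space satisfies
\[
d(f(x),f(y))\le C(1+\|x-y\|)
\]
for some $C$. The same holds on a uniform retract, by composing with the retraction. In particular, uniform homeomorphisms between uniform retracts are coarse equivalences.

If the multiplication of a group is uniformly continuous for a compatible metric, then that metric induces both the left and the right uniformity. So the group is SIN \cite{Enf}. Conversely, a group with a bi-invariant metric that is uniformly homeomorphic to $X$ gives a uniform Banach group modelled on $X$.

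The next observation shows that the main theorem of \cite{Do1} cannot hold as stated there.

\begin{fact}\label{MU}
If a Banach space has a group structure with unit $0$ for which the norm metric is bi-invariant, then $x\cdot y=x+y$.
\end{fact}
\begin{proof}
By the Mazur--Ulam theorem, $x\mapsto x\cdot y$ is affine for each $y$. So $x\mapsto x\cdot y-x$ is affine. Its norm is constantly $\|x\cdot y-x\cdot 0\|=\|y\|$. Hence it is constant, and its value at $0$ is $y$.
\end{proof}

We use three known results.

\begin{fact}\label{known}
\
\begin{enumerate}
\item (Kirszbraun, Lindenstrauss; see \cite[Chapter 1]{BL}) If $X$ is $\ell_2$ or $c_0$, every Lipschitz map from a subset of $X$ to $X$ has a Lipschitz extension to $X$.
\item (Aharoni \cite{Ah}) Every separable metric space has a bi-Lipschitz embedding into $c_0$.
\item (Doucha \cite{Do2}) There is a group $\mathbb G$ with a bi-invariant metric which is isometric to the Urysohn sphere of diameter $1$ and contains every Polish SIN group as a closed subgroup.
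\end{enumerate}
\end{fact}

\subsection{Preliminary discussion of the proof}
Let $B$ be the unit ball of $X$, and give $B^{\N}$ the product uniformity. Theorem~\ref{class} is proved in three steps.

First we show that $X\times B^{\N}\approx X$. A point of the ball is produced by a reflected walk whose steps are the coordinates of a vector. This is a version of Lindley's recursion from queueing theory \cite{Lin}. In $\ell_2$, uniform continuity is obtained by letting the walk feel only the last unit of mass of the vector.

Next we describe a sequence converging to a point of $M$ in two ways: by its deviations from the limit, and by its deviations from the retraction of the preceding term. Such a change of coordinates is Toru\'nczyk's idea \cite{To}. By itself it does not give a uniform homeomorphism. The new point is to measure sequences by a gauge that varies so slowly that its values in the two coordinate systems differ by a uniformly continuous function. This yields a homeomorphism
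\[
M\times B^{\N}\times[0,\infty)\to M'\times B^{\N}\times[0,\infty)
\]
which is uniform at bounded heights.

Finally we make this homeomorphism periodic in the height, and hence uniform everywhere. This adapts the classical wrapping argument for invertible cobordisms (compare \cite{Si}).

\subsection{Some notation}
Finite products carry the maximum metric. By $c_{00}(E)$ we denote the finitely supported sequences $(x_n)_{n\ge1}$ in $E$, and $t_+=\max\{t,0\}$. When we compare two instances of a construction, the second carries tildes and $\Delta$ denotes the difference; for example, $\Delta z_n=z_n-\tilde z_n$.

\section{The proof of Theorem \ref{class}}
\subsection{Absorbing the unit ball}

\begin{prop}\label{ball}
Let $X$ be $\ell_2$ or $c_0$, with unit ball $B$. There is a uniform homeomorphism $x\mapsto(x',a)$ of $X$ onto $X\times B$ such that $\sup_x\|x'-x\|<\infty$.
\end{prop}

Let $E$ be a Hilbert space, and let $P_b$ be the nearest point projection onto $bB_E$. For $x\in c_{00}(E)$ we use radii $0=b_0\le b_1\le\cdots$, chosen in one of two ways:
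\begin{enumerate}[(A)]
\item $E=\R$ and $b_n=1$ for $n\ge1$;
\item $E=\ell_2$ and $b_n=\frac14\big(1-\sum_{k\ge n+2}\|x_k\|\big)_+$ for $n\ge1$.
\end{enumerate}
The radii are eventually equal to a constant $b_\infty$. Put $z_0=0$ and
\begin{equation}\label{forw}
z_n=P_{b_n}(z_{n-1}+x_n),\qquad x'_n=x_n+z_{n-1}-z_{n+1}\qquad(n\ge1).
\end{equation}
The sequence $(z_n)$ is eventually equal to some $a$. Set $\Phi(x)=(x',a)$. Since $z_{n-1}+x_n=z_{n+1}+x'_n$, we also have
\begin{equation}\label{backw}
z_n=P_{b_n}(z_{n+1}+x'_n).
\end{equation}

The map $\Phi$ is a bijection of $c_{00}(E)$ onto $c_{00}(E)\times b_\infty B_E$. Indeed, given $(x',a)$, we must put $z_n=a$ and $x_n=0$ for large $n$, and then we can proceed downwards. Knowing $z_k$ for $k>n$ and $x_k$ for $k>n+1$, we find first $b_n$, then $z_n$ from \eqref{backw}, and then $x_{n+1}=x'_{n+1}+z_{n+2}-z_n$. The last step uses $z_0=0$.

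\begin{proof}[Proof of Proposition~\ref{ball} for $c_0$]
Use (A), and the norm
\[
\|x\|=\sup_{m\le n}|x_m+\dots+x_n|.
\]
The completion $S$ of $c_{00}(\R)$ is the space of convergent series, which is isomorphic to $c_0$.

We have $\Delta z_n=\theta_n(\Delta z_{n-1}+\Delta x_n)$ for some $\theta_n\in[0,1]$. So $\Delta z_n=\sum_{k\le n}c_k\Delta x_k$ with $0\le c_1\le\dots\le c_n\le1$, and summation by parts gives $|\Delta z_n|\le\|\Delta x\|$. In the same way, \eqref{backw} gives $|\Delta z_n|\le|\Delta a|+\|\Delta x'\|$. Moreover,
\[
\sum_{k=m}^n(x'_k-x_k)=z_{m-1}+z_m-z_n-z_{n+1}.
\]
Hence $\Phi$ extends to a bi-Lipschitz bijection $S\to S\times[-1,1]$, with $\Phi(0)=(0,0)$ and $\|x'-x\|\le4$. Now apply it in each coordinate of $c_0(S)$, which is isomorphic to $c_0$.
\end{proof}

For the rest of this subsection we use (B).

\begin{lem}\label{ell1}
We have $\|x'-x\|_1\le4$. The maps $\Phi$ and $\Phi^{-1}$ are uniformly continuous when $c_{00}(E)$ carries the $\ell_1$-norm.
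\end{lem}
\begin{proof}
Let $o_n=z_{n-1}+x_n-z_n$. As $z_{n-1}\in b_nB_E$, both $\|z_n-z_{n-1}\|$ and $\|o_n\|$ are at most $\|x_n\|$.

Let $n_0$ be the first index with $b_{n_0}>0$. Then $z_n=0$ for $n<n_0$, and $\sum_{k\ge n_0+2}\|x_k\|<1$. For $m\ge n_0$, the increments of $z$ with index $n_0$ or $n_0+1$, up to time $m$, are at most $2b_m$ each. The later ones, up to time $m$, sum to at most $4(b_m-b_{n_0})$. Thus, for every $m$,
\begin{equation}\label{var}
\sum_{n\le m}\|z_n-z_{n-1}\|\le8b_m\le2.
\end{equation}
It follows that $\|x'-x\|_1\le4$, and that
\begin{equation}\label{mass}
\sum_{n\ge n_0}\min\{1,\|x_n\|\}\le3,\qquad \sum_{n\ge n_0}\min\{1,\|x'_n\|\}\le7.
\end{equation}

\medskip\noindent{\bf One step of the walk.}
Fix $0<\varepsilon<1/4$. Let $\nu(y)=\|y\|$ if $\|y\|\ge\varepsilon$, and $\nu(y)=(\|y\|^2+\varepsilon^2)/(2\varepsilon)$ otherwise. Then $\nabla\nu(y)=y/\max\{\|y\|,\varepsilon\}$, and
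\begin{equation}\label{grad}
\|\nabla\nu(y)-\nabla\nu(\tilde y)\|\le\frac{2\|y-\tilde y\|}{\max\{\|y\|,\varepsilon\}}.
\end{equation}
Consider data $b,b^+\ge\varepsilon$, $z\in bB_E$ and $\xi\in E$. Put
\begin{gather*}
y=z+\xi,\qquad z^+=P_{b^+}y,\qquad o=y-z^+,\\
q=b-\nu(z),\qquad q^+=b^+-\nu(z^+),\qquad \mu=\min\{1,\|\xi\|+|b^+-b|\}.
\end{gather*}
We claim that, for two such sets of data,
\begin{equation}\label{step}
\|\Delta o\|+|\Delta q^+|\le|\Delta q|+|\Delta(b^+-b)|+\frac3\varepsilon\|\Delta\xi\|+\frac{4\mu}\varepsilon\|\Delta z\|.
\end{equation}
Indeed, $q^+$ and $\|o\|$ are the positive and negative parts of
\[
b^+-\nu(y)=q+(b^+-b)-\big(\nu(z+\xi)-\nu(z)\big).
\]
The last bracket is $1$-Lipschitz in $\xi$. Its gradient in $z$ has norm at most $\min\{2,2\|\xi\|/\varepsilon\}\le2\mu/\varepsilon$. Therefore
\[
|\Delta q^+|+\big|\Delta\|o\|\big|\le|\Delta q|+|\Delta(b^+-b)|+\|\Delta\xi\|+\frac{2\mu}\varepsilon\|\Delta z\|.
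\]
Also $o=\|o\|\nabla\nu(y)$ and $\|o\|\le\min\{\|y\|,\|\xi\|+|b^+-b|\}$. So \eqref{grad} gives $\|\Delta o\|\le\big|\Delta\|o\|\big|+2\mu\|\Delta y\|/\varepsilon$, and \eqref{step} follows.

\medskip\noindent{\bf A reduction.}
Take $x,\tilde x\in c_{00}(E)$ and set $V=\sum_n\|\Delta z_n-\Delta z_{n-1}\|$. Then $\|\Delta a\|\le V$ and $\|\Delta x'-\Delta x\|_1\le2V$. So in both directions it is enough to show that $V$ is small.

Let $m\ge0$ be the last index with $\min\{b_m,\tilde b_m\}<\varepsilon$. For $n>m$ we have $b_{n+1}-b_n=\|x_{n+2}\|/4$, and likewise with tildes. By \eqref{var},
\begin{equation}\label{red}
V\le18\varepsilon+9|\Delta b_m|+\|\Delta z_{m+1}\|+\sum_{n\ge m+2}\|\Delta z_n-\Delta z_{n-1}\|.
\end{equation}
We show that, for fixed $\varepsilon$, the last three terms tend to $0$ uniformly with the distance $\delta$ between the arguments. Below, $C$ denotes absolute constants.

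\medskip\noindent{\bf The map $\Phi$.}
Let $\delta=\|\Delta x\|_1\le1$. Then $|\Delta b_n|\le\delta/4$ for all $n$.

For $n<n_0$ we have $z_n=0$ and $\|\tilde z_n\|\le\delta/4$. In general $\|\Delta z_n\|\le\|\Delta z_{n-1}\|+\|\Delta x_n\|+|\Delta b_n|$. Hence $\|\Delta z_n\|\le2\delta$ for $n\le n_0+1$.

For larger $n$ we use that $\langle o_n,z_n-w\rangle\ge0$ for all $w\in b_nB_E$. Taking $w=P_{b_n}\tilde z_n$, and then arguing symmetrically, we get
\[
\langle\Delta o_n,\Delta z_n\rangle\ge-(\|o_n\|+\|\tilde o_n\|)\,\delta/4.
\]
Since $\Delta z_n+\Delta o_n=\Delta z_{n-1}+\Delta x_n$ and $\|\Delta z_{n-1}\|\le1/2$, this gives
\[
\|\Delta z_n\|^2\le\|\Delta z_{n-1}\|^2+2\|\Delta x_n\|+\tfrac\delta2(\|x_n\|+\|\tilde x_n\|).
\]
Summing from $n_0+2$, we obtain $\sup_n\|\Delta z_n\|\le3\sqrt\delta$.

Now add the inequalities \eqref{step} for the steps from $n-1$ to $n$, where $n\ge m+2$ and $\xi=x_n$. By \eqref{mass} the numbers $\mu$ sum to at most $4$. So $\sum_{n\ge m+2}\|\Delta o_n\|\le C\sqrt\delta/\varepsilon$. As $z_n-z_{n-1}=x_n-o_n$, the last three terms of \eqref{red} are at most $C\sqrt\delta/\varepsilon$.

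\medskip\noindent{\bf The map $\Phi^{-1}$.}
Let $\delta=\|\Delta x'\|_1+\|\Delta a\|$ and $S_n=\sum_{k\ge n}\|\Delta o_k\|$. From
\[
z_n-z_{n+1}=x'_n-o_n,\qquad x_{n+1}=o_n+o_{n+1}-x'_n
\]
we get
\begin{equation}\label{Sn}
\|\Delta z_n\|\le\delta+S_n,\qquad\sum_{k>n}\|\Delta x_k\|\le\delta+2S_n\qquad(n\ge1).
\end{equation}
Apply \eqref{step} to the steps \eqref{backw} from $k+1$ to $k$, where $k>m$ and $\xi=x'_k$. By \eqref{mass} the corresponding numbers $\mu_k$ sum to at most $8$. At large indices $|\Delta q|\le\|\Delta a\|\le\delta$. Adding the inequalities for $k\ge n>m$, we obtain
\[
S_n\le\delta+\frac14(\delta+2S_n)+\frac{3\delta}\varepsilon+\frac4\varepsilon\sum_{k\ge n}\mu_k(\delta+S_{k+1}).
\]
Thus $S_n\le C\delta/\varepsilon+(8/\varepsilon)\sum_{k\ge n}\mu_kS_{k+1}$. The discrete Gronwall inequality gives $S_{m+1}\le(C\delta/\varepsilon)e^{64/\varepsilon}$. By \eqref{Sn} and the first identity above, the last three terms of \eqref{red} are at most $C(\delta+S_{m+1})$.
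\end{proof}

\begin{proof}[Proof of Proposition~\ref{ball} for $\ell_2$]
We first note that $\Phi$ acts only on the tail. Suppose that $\Phi(x)=(x',a)$, that $N\ge4$, and that $\sum_{k\ge N}\|x_k\|\ge5$ or $\sum_{k\ge N}\|x'_k\|\ge5$. Then $\sum_{k\ge N}\|x_k\|\ge1$, so $z_n=0$ for $n\le N-2$. Therefore:
\begin{enumerate}
\item[$(*)$] The first $N-3$ coordinates of $x$ and $x'$ agree, and the relation $\Phi(x)=(x',a)$ persists when they are replaced by $0$.
\end{enumerate}

We pass from $\ell_2$ to $\ell_1$ by a truncated Mazur map. Let $\varphi(v)=\min\{1,\|v\|\}v$ for $v\in E$. Its derivative at $v$ is self-adjoint and lies between $\min\{1,\|v\|\}$ and $2\min\{1,\|v\|\}$. Integrating along a segment, with $d=\|v-w\|$, we get
\begin{equation}\label{mazur}
\tfrac14\min\{d,d^2\}\le\|\varphi(v)-\varphi(w)\|\le2\big(\min\{1,\|v\|\}+d\big)d.
\end{equation}
Let $\varphi$ act coordinatewise on sequences. The left inequality gives
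\begin{equation}\label{mazur2}
\|u-\tilde u\|_2^2\le4\|\varphi u-\varphi\tilde u\|_1+16\|\varphi u-\varphi\tilde u\|_1^2 .
\end{equation}
Define a bijection $\Psi:c_{00}(E)\to c_{00}(E)\times\frac14B_E$ by $\Psi(u)=(u',a)$, where $\Phi(\varphi u)=(\varphi u',a)$. By Lemma~\ref{ell1} and \eqref{mazur2}, $\|u'-u\|_2$ is bounded.

Let $\|\Delta u\|_2\le\delta\le1/8$. Let $N\ge4$ be the largest index with $\sum_{k\ge N}\|\varphi(u_k)\|\ge6$; if there is none, let $N=3$. Then $\sum_{k\ge N-2}\min\{1,\|u_k\|\}^2\le9$. By \eqref{mazur} and the Cauchy--Schwarz inequality,
\[
\sum_{k\ge N-2}\|\varphi(u_k)-\varphi(\tilde u_k)\|\le8\delta\le1.
\]
So $(*)$ applies to both $\varphi u$ and $\varphi\tilde u$; for $N=3$ it is vacuous. Thus $\Psi$ leaves the first $N-3$ coordinates of $u$ and $\tilde u$ unchanged. On the remaining coordinates we use Lemma~\ref{ell1} and \eqref{mazur2}. This proves that $\Psi$ is uniformly continuous for the $\ell_2$-norm.

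Since $(*)$ is symmetric in $x$ and $x'$, the same argument applies to $\Psi^{-1}$. Hence $\Psi$ extends to a uniform homeomorphism of $\ell_2(E)$ onto $\ell_2(E)\times\frac14B_E$.
\end{proof}

\begin{lem}\label{absorb}
If $X$ is $\ell_2$ or $c_0$, then $X\times B^{\N}\times\R\approx X$.
\end{lem}
\begin{proof}
Write $X$ as $\ell_2(X)$ or $c_0(X)$, respectively. On the $j$-th summand use the map $x\mapsto2^{-j}\Psi(2^jx)$, where $\Psi$ is given by Proposition~\ref{ball}. It moves the $X$-component by $O(2^{-j})$. We obtain a bijection of $X$ onto $X\times\prod_j2^{-j}B$. This bijection and its inverse are within $O(2^{-J})$ of the maps that alter only the first $J$ summands, so they are uniformly continuous. Finally, $X\times\R$ is isomorphic to $X$.
\end{proof}

\subsection{Two systems of coordinates}
Let $P,P'$ be metric spaces. Call a bijection $h:P\times[0,\infty)\to P'\times[0,\infty)$ \emph{admissible} if, for every $R$, it is uniformly continuous on $P\times[0,R]$ and maps this set into some $P'\times[0,R']$, and the same is true of $h^{-1}$. We refer to the second coordinate as the \emph{height}.

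\begin{prop}\label{gauge}
Let $M,M'$ be uniform retracts of a Banach space $E$ with unit ball $B$. Suppose that there is a coarse equivalence consisting of uniformly continuous maps $f:M\to M'$ and $g:M'\to M$. Then there is an admissible bijection
\[
M\times B^{\N}\times[0,\infty)\to M'\times B^{\N}\times[0,\infty).
\]
\end{prop}
\begin{proof}
Let $r,r'$ be the retractions onto $M,M'$. Choose a common modulus of continuity $\omega$ for them which is nondecreasing and subadditive, and satisfies $\omega(s)\ge s$.

\medskip\noindent{\bf The gauge.}
Choose $1=s_1>s_2>\cdots\to0$ with $(k+1)^2\omega(s_k)\le s_{k-1}$ for $k\ge2$. Let $\psi$ be the piecewise linear homeomorphism of $[0,\infty)$ with $\psi(s_k)=1/k$ and $\psi(s)=s$ for $s\ge1$. If $s_{j+1}<s\le s_j$ and $j\ge k\ge2$, then $\omega(s)\le s_{j-1}/(j+1)^2$ and $\psi(s)\ge1/(j+1)$. Hence
\begin{equation}\label{slow}
\omega(s)\le\frac{s_{k-1}}{k+1}\,\psi(s)\qquad(0\le s\le s_k,\ k\ge2).
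\end{equation}
Together with subadditivity, this gives $\omega\le c\psi$ everywhere for some constant $c$.

Let $F=E\oplus_\infty E$. For a sequence $v=(v_n)_{n\ge0}$ in $F$ put
\[
v_n^*=\sup_{j\ge n}\|v_j\|,\qquad U(v)=\sum_{n\ge0}\max\{\psi(v^*_n),2^{-n}\}.
\]
Let $\Sigma_R=\{v:U(v)\le R\}$, with the product uniformity, and let $\Sigma=\bigcup_R\Sigma_R$. On $\Sigma_R$ we have
\begin{equation}\label{decay}
\psi(v^*_n)\le R/(n+1).
\end{equation}
So $v_n^*\to0$ uniformly on $\Sigma_R$, and each $v^*_n$ is uniformly continuous there.

\medskip\noindent{\bf The change of coordinates.}
Let $a\in M$ and $v\in\Sigma_R$, and write $v_n=(t_n,x_n)$. Put
\[
p_{-1}=f(a),\qquad y_n=p_{n-1}+x_n,\qquad p_n=r'(y_n)\qquad(n\ge0).
\]
Since $p_{n-1}\in M'$, we have $\|p_n-p_{n-1}\|\le\omega(v^*_n)$. By \eqref{slow} and \eqref{decay}, $p_n$ converges to some $a'\in M'$, uniformly on $M\times\Sigma_R$. Also $\|a'-f(a)\|\le cR$. Define $v'_n=(t'_n,x'_n)$ by
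\[
t'_n=y_n-a',\qquad x'_0=a+t_0-g(a'),\qquad x'_{n+1}=a+t_{n+1}-r(a+t_n).
\]
Set $T(a,v)=(a',v')$. The map $T$ is uniformly continuous on $M\times\Sigma_R$.

We have $\|t'_n\|\le2\sum_{j\ge n}\omega(v^*_j)$. Since $r(a)=a$, we also have $\|x'_{n+1}\|\le2\omega(v^*_n)$. Therefore
\begin{equation}\label{compare}
(v')^*_{n+1}\le2\sum_{j\ge n}\omega(v^*_j)\qquad(n\ge0).
\end{equation}
The bound on $\|a'-f(a)\|$ gives a bound on $\|a-g(a')\|$. So $(v')^*_0$ is bounded in terms of $R$.

Suppose that $s_{k+1}<v^*_n\le s_k$ with $k\ge2R$. Then \eqref{slow} and \eqref{compare} give $(v')^*_{n+1}\le s_{k-1}$, and hence
\[
\psi\big((v')^*_{n+1}\big)\le\frac1{k-1}\le\frac{k+1}{k-1}\,\psi(v^*_n).
\]
If $v_n^*=0$, then $(v')^*_{n+1}=0$. By \eqref{decay}, for each $\eta>0$ there is therefore $N(R,\eta)$ such that
\begin{equation}\label{asym}
\psi\big((v')^*_{n+1}\big)\le(1+\eta)\psi(v^*_n)\qquad(n\ge N(R,\eta)).
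\end{equation}
In particular, $T$ maps $M\times\Sigma_R$ into $M'\times\Sigma_{R'}$ for some $R'$.

Define $T':M'\times\Sigma\to M\times\Sigma$ by exchanging the roles of $(M,r,f)$ and $(M',r',g)$. Applied to $(a',v')$, its recursion produces the sequence $a+t_n$. Thus it recovers $a$ and $(t_n)$. Since $a'+t'_n=y_n$, it also recovers $(x_n)$. So $T'T$ is the identity, and by symmetry $T'=T^{-1}$.

\medskip\noindent{\bf The defect is uniformly continuous.}
Let $U_N$ be the part of the series $U$ with $n\ge N$. By \eqref{decay} and \eqref{asym}, for $N\ge N(R,\eta)$ we have on $M\times\Sigma_R$
\[
U_N(v')-U_N(v)\le\frac{R'}{N+1}+2^{-N}+\eta R.
\]
The corresponding estimate for $T'$ bounds $U_N(v)-U_N(v')$. So $U_N(v')-U_N(v)\to0$ uniformly. The finite sums $U-U_N$ are uniformly continuous. Hence $U(v')-U(v)$ is uniformly continuous on $M\times\Sigma_R$, although $U$ itself need not be.

Let $\Gamma=\{(v,u)\in\Sigma\times\R:U(v)\le u\}$. It follows that
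\[
(a,v,u)\mapsto\big(a',v',u+U(v')-U(v)\big)
\]
is a bijection of $M\times\Gamma$ onto $M'\times\Gamma$. This map and its inverse take sets of bounded height $u$ to sets of bounded height, and are uniformly continuous on them.

\medskip\noindent{\bf The set $\Gamma$ is a product.}
The minimum of $U$ is $2$. By monotone convergence, $U(v)\le u$ if and only if $U(v_0,\dots,v_n,0,0,\dots)\le u$ for all $n$.

Suppose that $U(v_0,\dots,v_{n-1},0,\dots)\le u$, and consider $U(v_0,\dots,v_n,0,\dots)$ as a function of $\|v_n\|$. It is continuous, it is constant on $[0,\psi^{-1}(2^{-n})]$, and after that it increases strictly to infinity. So it is at most $u$ exactly when $\|v_n\|\le\rho_n$, where $\rho_n\ge\psi^{-1}(2^{-n})$ depends continuously on $(\|v_0\|,\dots,\|v_{n-1}\|,u)$. For $u\le R$ these parameters range over a compact set.

Therefore $(v,u)\mapsto((v_n/\rho_n)_n,u-2)$ is a bijection of $\Gamma$ onto $B_F^{\N}\times[0,\infty)$, and it is a uniform homeomorphism at bounded heights. Since $B_F=B\times B$, the proposition follows.
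\end{proof}

\subsection{Making the homeomorphism periodic}
\begin{lem}\label{wrap}
If there is an admissible bijection $h:P\times[0,\infty)\to P'\times[0,\infty)$, then $P\times\R\approx P'\times\R$.
\end{lem}
\begin{proof}
Choose successively $a>2$, $T>0$ and $c>a+3$ such that
\begin{gather*}
h^{-1}(P'\times[0,1])\subseteq P\times[0,a-2],\qquad h(P\times[0,a+1])\subseteq P'\times[0,T],\\
h(P\times[c-1,\infty))\subseteq P'\times[T+1,\infty).
\end{gather*}
Let $\sigma$ be the translation of $P\times\R$ by $c-a$, and $\tau$ the translation of $P'\times\R$ by $T$.

We use two admissible maps that change only the height, piecewise linearly. The map $\alpha$ of $P\times[0,\infty)$ is the identity at heights $\le a-2$ and equals $\sigma^{-1}$ at heights $\ge c-1$. The map $\beta$ of $P'\times[0,\infty)$ is the identity at heights $\le T$ and equals $\tau$ at heights $\ge T+1$.

The map $\gamma=h\alpha h^{-1}$ is the identity at heights $\le1$. So the map $\lambda$ that is the identity at heights $\le T$ and equals $\tau\gamma\tau^{-1}$ at heights $\ge T$ is admissible. Put $H=\lambda\beta h$. Then $H$ is admissible, and
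\[
H=h\ \text{ on }P\times[0,a+1],\qquad H=\tau h\sigma^{-1}\ \text{ on }P\times[c-1,\infty).
\]
In particular, $H\sigma=\tau H$ on $P\times[a-1,a+1]$. Hence the formula
\[
\bar H(\sigma^kz)=\tau^kH(z)\qquad(k\in\Z,\ z\in P\times[a-1,c+1])
\]
defines a map $\bar H:P\times\R\to P'\times\R$. It is uniformly continuous because the slabs overlap.

Let $D=h(P\times[a,\infty))$. The bijections $H$ and $h$ agree below height $a$, so $H(P\times[a,\infty))=D$. Also $H(P\times[c,\infty))=\tau D$. Thus $\tau D\subseteq D$ and $H(P\times[a,c))=D\setminus\tau D$. Since
\[
P'\times(T,\infty)\subseteq D\subseteq P'\times(1,\infty),
\]
the sets $\tau^k(D\setminus\tau D)$ partition $P'\times\R$. So $\bar H$ is a bijection.

The points of $D\setminus\tau D$ have heights in $(1,2T]$. By uniform continuity, $H^{-1}$ maps a uniform neighbourhood of this set into $P\times[a-1,c+1]$. On that neighbourhood $\bar H^{-1}=H^{-1}$. By periodicity, $\bar H^{-1}$ is uniformly continuous.
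\end{proof}

\subsection{The end of the proof}
We noted in the preliminaries that uniformly homeomorphic uniform retracts are coarsely equivalent.

Conversely, suppose that $L=M\times X$ and $L'=M'\times X$ are coarsely equivalent, by maps $f$ and $g$. Regard $L$ and $L'$ as uniform retracts of $X\oplus X\cong X$, with retractions $r$ and $r'$. The map $fr$ is Lipschitz on a maximal $1$-separated subset of $X$. By Fact~\ref{known}(1), this restriction extends to a Lipschitz map $f_1:X\to X$. Then $r'f_1|_L$ is uniformly continuous and at bounded distance from $f$. We may thus assume that $f$, and likewise $g$, is uniformly continuous.

Proposition~\ref{gauge} and Lemma~\ref{wrap} give $L\times B^{\N}\times\R\approx L'\times B^{\N}\times\R$. By Lemma~\ref{absorb}, $M\times X\approx M'\times X$.

For the second assertion, take $M'=\{0\}$. It only remains to note that a uniform homeomorphism $G\times X\to X$ carries $G\times\{0\}$ onto a uniform retract $M$ with $M\times X\approx X$. \qed

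\section{The proof of Theorem \ref{groups}}
By Theorem~\ref{class}, if a group $G$ with a bi-invariant metric is uniformly homeomorphic to a bounded uniform retract of $X$, then $G\times X$ is a uniform Banach group modelled on $X$. We now find large groups of this kind.

\subsection{The group modelled on $c_0$}
The Urysohn sphere has the following property:
\begin{enumerate}
\item[(H)] Finitely many closed balls $B(m_i,R_i)$ with $d(m_i,m_j)\le R_i+R_j$ for all $i,j$ have a common point.
\end{enumerate}
Indeed, $m\mapsto\min\{1,\min_i(R_i+d(m,m_i))\}$ prescribes consistent distances from a new point to the $m_i$, and such a point exists in the Urysohn sphere. So Theorem~\ref{groups}(1) follows by applying the next lemma to the group $\mathbb G$ of Fact~\ref{known}(3). We claim no novelty for the lemma.

\begin{lem}
A complete separable metric space $(M,d)$ of diameter at most $1$ with property {\rm(H)} is bi-Lipschitz equivalent to a Lipschitz retract of $c_0$.
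\end{lem}
\begin{proof}
By Fact~\ref{known}(2), we may assume that $M$ is a closed subset of $c_0$ with $\|m-m'\|\le d(m,m')\le\lambda\|m-m'\|$. Put $L=135\lambda$.

Consider the pairs $(p,\varepsilon)$ such that $\varepsilon\in2^{\Z}$, the point $p\in c_0$ has coordinates in $\varepsilon\Z$, and $\dist(p,M)<\varepsilon$. For each pair choose $m_{p,\varepsilon}\in M$ with $\|p-m_{p,\varepsilon}\|<\varepsilon$. For $q\in c_0\setminus M$, let $B_{p,\varepsilon}(q)$ be the closed ball of $M$ with centre $m_{p,\varepsilon}$ and radius
\[
R_{p,\varepsilon}(q)=2\lambda\varepsilon+L(\|q-p\|-\varepsilon/2)_+.
\]
This radius is $L$-Lipschitz in $q$, and it is at least $\lambda\|q-m_{p,\varepsilon}\|$. So for fixed $q$ these balls satisfy the inequalities in (H).

We claim that, for fixed $q$, the intersection of all these balls is the intersection of finitely many of them. Suppose that $D=\|q-p\|>3\varepsilon/4$. Then $\|q-m_{p,\varepsilon}\|<3D$ and $R_{p,\varepsilon}(q)\ge45\lambda D$. Take $\varepsilon'\in2^{\Z}\cap[6D,12D)$, and obtain $p'$ by rounding the coordinates of $q$ to $\varepsilon'\Z$. Then $\|q-p'\|\le\varepsilon'/2$, and $(p',\varepsilon')$ is one of our pairs. Its ball has radius less than $24\lambda D$, and its centre is within $21\lambda D$ of $m_{p,\varepsilon}$. Hence $B_{p',\varepsilon'}(q)\subseteq B_{p,\varepsilon}(q)$.

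So only the pairs with $\|q-p\|\le3\varepsilon/4$ and $2\lambda\varepsilon<1$ matter. These have $2\varepsilon>\dist(q,M)$, which leaves finitely many values of $\varepsilon$. For each of them there are finitely many $p$, because $q\in c_0$. This proves the claim.

Let $(q_n)$ be dense in $c_0\setminus M$. Using (H) and the claim, choose inductively
\[
\rho(q_n)\in\bigcap_{(p,\varepsilon)}B_{p,\varepsilon}(q_n)\ \cap\ \bigcap_{j<n}B\big(\rho(q_j),L\|q_n-q_j\|\big).
\]
The inequalities required in (H) hold by the inductive hypothesis, since the radii are $L$-Lipschitz in $q$.

Let $\rho$ be the identity on $M$. Given $m\in M$, put $D=\|q_n-m\|$. Take $\varepsilon\in2^{\Z}\cap(2D,4D]$, and obtain $p$ by rounding $q_n$ to $\varepsilon\Z$. Then $(p,\varepsilon)$ is one of our pairs, and
\[
d(\rho(q_n),m)\le2\lambda\varepsilon+\lambda(3\varepsilon/2+D)\le15\lambda D.
\]
So $\rho$ is $L$-Lipschitz on a dense subset of $c_0$, and it extends to a retraction onto $M$.
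\end{proof}

\subsection{The groups modelled on $\ell_2$}
Let $\cN$ be a finite von Neumann algebra with separable predual and a faithful normal tracial state. Let $\cM=\cN\,\bar\otimes\,L_\infty(\R^{\N})$, where $\R^{\N}$ carries the standard Gaussian measure, with coordinate functions $g_1,g_2,\dots$.

The unitary group $G$ of $\cM$ has the bi-invariant metric $\|u-v\|_2$, and contains the unitary group of $\cN$ as a closed subgroup. It is commutative if $\cN$ is. A commutative group of unitaries generates a commutative algebra, so the first half of Theorem~\ref{groups}(2) follows from the next lemma. Peng, Xie and Yang \cite{PXY} recently proved the analogous statement for the measure algebra. They also select a level of a filtration by the sizes of martingale differences.

\begin{lem}
$G$ is a uniform retract of $L_2(\cM)$.
\end{lem}
\begin{proof}
The operator unit ball $\cM_1$ is closed and convex in $L_2(\cM)$, so it suffices to retract $\cM_1$ onto $G$. Let $d(x)=\dist(x,G)$, measured in the $2$-norm. We claim that for each $\varepsilon>0$ there is a uniformly continuous map $T_\varepsilon:\cM_1\to G$ with
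\begin{equation}\label{approx}
\|T_\varepsilon(x)-x\|_2\le\sqrt{2d(x)}+\varepsilon.
\end{equation}

Assume this, and put
\[
S_n(x)=x+\min\{1,4^nd(x)\}\,\big(T_{2^{-n}}(x)-x\big).
\]
The map $S_n:\cM_1\to\cM_1$ is uniformly continuous and fixes $G$. By \eqref{approx}, $d(S_n(x))\le3\cdot2^{-n}$, and $S_{n+1}$ moves $S_n(x)$ by $O(2^{-n/2})$. So $S_n\cdots S_1$ converges uniformly to a retraction onto $G$.

To prove the claim, fix $\rho,\delta\in(0,1)$. For $\|y\|\le\rho$ and a central unitary $w$, let
\[
\Theta(y,w)=y+w(1-yy^*)^{1/2}(1+wy^*)^{-1}(1-y^*y)^{1/2}.
\]
This is the characteristic function of the strict contraction $-y$, evaluated on the unit circle, so it is unitary \cite[Chapter VI]{SF}. Expansion in power series shows that $\Theta$ is Lipschitz for the $2$-norm, with a constant $L_\rho$.

Let $E_j$ be the conditional expectation onto the algebra generated by $\cN$ and the functions of $g_1,\dots,g_j$. For $x\in\cM_1$ put
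\[
m_j=\|x-E_jx\|_2\quad(j\ge0),\qquad e_0=1,\qquad e_j=\|E_jx-E_{j-1}x\|_2\quad(j\ge1).
\]
Define $\zeta\in\ell_2$ by $\zeta_{j+1}=e_j(\delta-m_j)_+$ for $j\ge0$. By orthogonality of the martingale differences, $\zeta$ is a Lipschitz function of $x$. If $J$ is the first index with $m_J\le\delta/2$, then $\sum_{j\ge J}e_j^2\ge\delta^2/4$. So $\|\zeta\|\ge\delta^2/4$.

Let $\mathsf F$ be the standard normal distribution function, and put
\[
w(x)=\exp\Big(2\pi i\,\mathsf F\big(\|\zeta\|^{-1}\textstyle\sum_j\zeta_jg_j\big)\Big),\qquad T(x)=\Theta(\rho x,w(x)).
\]
The maps $w$ and $T$ are Lipschitz for the $2$-norm.

Let $n$ be the first index with $\zeta_{n+1}\ne0$, and let $x_0=E_nx$. Then $\|x-x_0\|_2<\delta$. The function $w(x)$ is uniformly distributed on the circle and independent of $g_1,\dots,g_n$. Expanding in powers of $w(x)$, we see that $E_n\Theta(\rho x_0,w(x))=\rho x_0$. Therefore
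\[
\|\Theta(\rho x_0,w(x))-x_0\|_2^2=1+(1-2\rho)\|x_0\|_2^2\le2d(x_0)+2(1-\rho).
\]
It follows that
\[
\|T(x)-x\|_2\le\sqrt{2d(x)+2\delta+2(1-\rho)}+(L_\rho+1)\delta.
\]
Choosing $\rho$ close to $1$, and then $\delta$ small, gives \eqref{approx}.
\end{proof}

The converse in Theorem~\ref{groups}(2) follows by an averaging argument, as in \cite{AMM} and \cite{AM}. Let $A$ be an amenable closed subgroup of a uniform Banach group modelled on $\ell_2$, and let $d$ be a compatible bi-invariant metric on $A$. The kernel $k(g,h)=\exp(-\|g-h\|^2)$ is positive definite. Uniformly in $g$ and $h$, it is close to $1$ if and only if $d(g,h)$ is small.

As $A$ is amenable and SIN, its bounded uniformly continuous functions have both a left invariant and a right invariant mean. Average $k(agb,ahb)$ first over $a$ with the right invariant mean, and then over $b$ with the left invariant one. The result is a bi-invariant positive definite kernel $K$. Since $d$ is bi-invariant, $K(g,h)$ is again close to $1$ exactly when $d(g,h)$ is small.

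Thus $\chi(g)=K(g,e)$ is a continuous positive definite class function. Its GNS representation $\pi$ generates a finite von Neumann algebra with separable predual, and $\|\pi(g)-1\|_2^2=2-2\chi(g)$. So $\pi$ is a topological embedding. Its range is closed because $A$ is Polish. Hence $A$ is of finite type. \qed

\section{Concluding discussion and questions}
By Sobczyk's theorem, Theorem~\ref{groups}(1) remains true with $c_0$ replaced by any separable Banach space containing it. In finite dimensions nothing similar happens. There a uniform Banach group is a connected SIN Lie group. By the Freudenthal--Weil theorem it is the product of a vector group and a compact group, and the compact factor is trivial by contractibility.

For $X=c_0$, the coarse hypothesis in Theorem~\ref{class} is not automatic. The space $C[0,1]$ is an absolute Lipschitz retract \cite[Chapter 1]{BL}, so it is bi-Lipschitz equivalent to a Lipschitz retract of $c_0$. But $C[0,1]\oplus c_0\cong C[0,1]$ is not uniformly homeomorphic to $c_0$ \cite{JLS}. We know no such example in Hilbert space.

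\begin{question}
Is $M\times\ell_2$ uniformly homeomorphic to $\ell_2$ for every uniform retract $M$ of $\ell_2$?
\end{question}

Theorem~\ref{groups}(2) is a characterization only for amenable groups.

\begin{question}
Let $G$ be a Polish SIN group that embeds uniformly into $\ell_2$. Is $G$ a closed subgroup of a uniform Banach group modelled on $\ell_2$?
\end{question}

Finally, the groups constructed above have arbitrarily small subgroups, so they are not Lie groups. We therefore leave open the following question from \cite{Do1}.

\begin{question}
Can a non-commutative uniform Banach group be a Banach--Lie group?
\end{question}

\end{document}
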